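\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\weakto}{\rightharpoonup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\begin{center}
{\LARGE A short proof of the div--curl lemma\\[1mm]
with constraints in $W^{-1,1}$}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We give a short proof of the div--curl lemma of Conti, Dolzmann and M\"uller,
in which the divergence and the curl converge only in $W^{-1,1}$ and the scalar
product is equi-integrable. The argument does not use Lipschitz truncation, the
biting lemma or the classical div--curl lemma. Its only non-elementary
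ingredient is the Calder\'on--Zygmund theorem for the Helmholtz projection.
\end{minipage}
\end{center}

\section{Statement of the Theorem}

The div--curl lemma of Murat and Tartar \cite{Murat,Tartar} identifies the
limit of a product of two weakly convergent vector fields. Let
$p,q\in(1,\infty)$ be dual exponents. If $u_k\weakto u$ in $L^p$ and
$v_k\weakto v$ in $L^q$, and if $\Div u_k$ and $\curl v_k$ are compact in
$W^{-1,p}$ and $W^{-1,q}$, then $u_k\cdot v_k$ tends to $u\cdot v$ in the sense
of distributions.

In connection with crystal plasticity, Conti, Dolzmann and M\"uller \cite{CDM}
showed that compactness in $W^{-1,1}$ is enough when the product is
equi-integrable. They remove concentrations with the biting lemma, improve the
convergence of the constraints by Lipschitz truncation, apply the classical
div--curl lemma, and conclude with the Dunford--Pettis theorem. The later
extensions to weighted spaces \cite{BDS} and to operators of constant rank
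\cite{GRS} also rely on Lipschitz truncation.

This note gives a direct proof which needs none of these four results. We write
$W^{1,\infty}_0(\Omega)$ for the Lipschitz functions that vanish on
$\partial\Omega$, normed by $\|\nabla\varphi\|_\infty$, and $W^{-1,1}(\Omega)$
for the dual space. A sequence $f_k$ is equi-integrable if
$\sup_k\int_A|f_k|\dx\to0$ as $|A|\to0$.

\begin{theorem}[Conti, Dolzmann, M\"uller]
Let $\Omega\subset\R^n$ be open and bounded, and let $1<p,q<\infty$ satisfy
$1/p+1/q=1$. Assume that
\begin{gather}
u_k\weakto u\ \text{ in }L^p(\Omega;\R^n),\qquad
v_k\weakto v\ \text{ in }L^q(\Omega;\R^n),\label{weak}\\
u_k\cdot v_k\ \text{ is equi-integrable},\label{equi}\\
\Div u_k\to\Div u\ \text{ in }W^{-1,1}(\Omega),\qquad
\curl v_k\to\curl v\ \text{ in }W^{-1,1}(\Omega;\R^{n\times n}).\label{constr}
\end{gather}
Then $u_k\cdot v_k\weakto u\cdot v$ weakly in $L^1(\Omega)$.
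\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In \cite{CDM} the set $\Omega$ is a Lipschitz domain. The proof below
takes place on cubes inside $\Omega$, so the boundary plays no role.
\item Apart from basic facts of analysis we quote only the Calder\'on--Zygmund
theorem, stated in \eqref{CZ} below. For $p\ne2$ this theorem already underlies
the usual proof of the classical div--curl lemma, on which \cite{CDM} depends.
\end{enumerate}
\end{remarks}

The idea of the proof is as follows. Let $Q$ be the projection onto gradients,
$P=I-Q$, and $u=v=0$. Then
\[
\int u_k\cdot v_k\dx=\int Qu_k\cdot v_k\dx+\int u_k\cdot Pv_k\dx .
\]
The constraints force $Qu_k$ and $Pv_k$ to zero in all Lebesgue spaces with
exponent below $p$ and $q$, respectively, which just fails to be enough. We gain
the missing integrability by inserting the factor
$(1+|u_k|^p+|v_k|^q)^{-\eps}$. By Cauchy's estimate, moving this factor through
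$Q$ costs only $O(\eps)$, and by \eqref{equi} it can be removed at the end.

Both devices have a history. Estimating a commutator through a holomorphic
family goes back to Coifman, Rochberg and Weiss \cite{CRW,RW}. The version with
powers of the fields is due to Iwaniec and Sbordone \cite{IS92,IS94}, and
Step~2 below is an adaptation of their argument. Closest to our use of it is
the work of Greco, Iwaniec and Subramanian \cite{GIS}, who derived Zhang's
biting theorem for Jacobians \cite{Zhang} from estimates below the natural
exponent, without the biting lemma or the Dunford--Pettis theorem. The weak
type estimate was used to dispose of $L^1$-small errors in a differential
constraint by De~Philippis and Rindler \cite{DR}, see also \cite{DPR}. The
contribution of this note is to combine the two devices into a proof of the
Theorem.

\section{Proofs}

Fields on $\Omega$ are extended by zero to $\R^n$, and the dot product is
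bilinear also for complex vectors. Let $Q=\nabla\Delta^{-1}\Div$ be the Fourier
multiplier on $\R^n$ with symbol $\xi\otimes\xi/|\xi|^2$, and let $P=I-Q$. The
Calder\'on--Zygmund theorem (see, e.g., \cite[Theorem 6.2.7]{Grafakos}) states
that for $1<r<\infty$, $f\in L^r(\R^n;\mathbb{C}^n)$ and $t>0$,
\begin{equation}\label{CZ}
\|Qf\|_r\le C_r\|f\|_r\qquad\text{and}\qquad
|\{|Qf|>t\}|\le \frac{C}{t}\,\|f\|_1 ,
\end{equation}
where $C$ depends only on $n$, and $C_r=C_r(n)$ is locally bounded in
$r\in(1,\infty)$. The symbol is even and symmetric, so
$\int Qf\cdot g\dx=\int f\cdot Qg\dx$ for $f\in L^r$ and $g\in L^{r'}$.

We first translate the constraints into statements about $Q$ and $P$.

\begin{lemma}
Let $\Omega$ be an open cube, $1\le r<p<\infty$, and $f_k\weakto0$ in
$L^p(\Omega;\R^n)$. If $\Div f_k\to0$ in $W^{-1,1}(\Omega)$, then $Qf_k\to0$ in
$L^r(\Omega)$. If $\curl f_k\to0$ in $W^{-1,1}(\Omega)$, then $Pf_k\to0$ in
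$L^r(\Omega)$.
\end{lemma}

\begin{proof}
The space $X$ of fields in $L^p(\Omega;\R^n)$ that are divergence free in
$\Omega$ is the annihilator of the closed subspace $\nabla W^{1,p'}_0(\Omega)$
of $L^{p'}$. A bounded field that annihilates $X$ therefore lies in this
subspace, and its potential is Lipschitz and vanishes on $\partial\Omega$. The
Hahn--Banach theorem in $L^1$ gives
\[
\inf_{\sigma\in X}\|f_k-\sigma\|_1
=\sup\Big\{\int_\Omega f_k\cdot h\dx:\ h\perp X,\ \|h\|_\infty\le1\Big\}
\le\|\Div f_k\|_{W^{-1,1}} .
\]
Thus $f_k=g_k+\sigma_k$ with $g_k\to0$ in $L^1$ and $\sigma_k\in X$. By
\eqref{CZ}, $Qg_k\to0$ in measure.

The field $Q\sigma_k$ is harmonic in $\Omega$, since
$\Delta Q\sigma_k=\nabla\Div\sigma_k$. Given $y\in\Omega$, choose
$\theta\in C_c^\infty(\Omega)$ radial about $y$ with integral one. By the mean
value property,
\[
(Q\sigma_k)_i(y)=\int Q\sigma_k\cdot\theta e_i\dx
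=\int_\Omega\sigma_k\cdot Q(\theta e_i)\dx\to0 .
\]
Indeed, $\sigma_k=f_k-g_k\weakto0$ in $L^1(\Omega)$, and $Q(\theta e_i)$ is
bounded because its Fourier transform is integrable. Hence $Qf_k\to0$ in
measure on $\Omega$. As $Qf_k$ is bounded in $L^p$, it tends to zero in
$L^r(\Omega)$.

The second assertion follows from the first. For a field $f$ set
$f^{ij}=(f\cdot e_i)e_j-(f\cdot e_j)e_i$. Then $\Div f^{ij}=(\curl f)_{ij}$,
and comparing symbols shows that $(Pf)_i=\sum_j(Qf^{ij})_j$.
\end{proof}

\begin{proof}[Proof of the Theorem]
\emph{Step 1: Reduction to a single integral.}
The sequences $(u_k-u)\cdot v$ and $u\cdot(v_k-v)$ tend to zero weakly in
$L^1$, and they are equi-integrable by H\"older's inequality. Passing to
$u_k-u$ and $v_k-v$, we may thus assume $u=v=0$. Simple functions are dense in
$L^\infty$, and every measurable subset of $\Omega$ can be approximated in
measure by finite disjoint unions of open cubes $U\subset\Omega$. Since
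$u_k\cdot v_k$ is bounded in $L^1$ and equi-integrable, it suffices to show
that $\int_Uu_k\cdot v_k\dx\to0$ for each such cube. The hypotheses remain true
on $U$, so we assume that $\Omega$ is a cube and prove that
$\int_\Omega u_k\cdot v_k\dx\to0$.

\smallskip\noindent
\emph{Step 2: The damped product.}
Set
\[
w_k=1+|u_k|^p+|v_k|^q,\qquad M=\sup_k\int_\Omega w_k\dx,\qquad
\delta=\tfrac14\min\{1/p,1/q\}.
\]
Fix $\eps\in(0,\delta)$, and for complex $z$ with $|z|<2\delta$ define
\[
H_k(z)=\int_\Omega Q(w_k^{-z}u_k)\cdot w_k^{z-\eps}v_k\dx .
\]
The dual exponents given by $1/r=1/p-\Real z$ and $1/r'=1/q+\Real z$ stay in a
compact subset of $(1,\infty)$, and
\[
|w_k^{-z}u_k|\le w_k^{1/r},\qquad |w_k^{z-\eps}v_k|\le w_k^{1/r'} .
\]
By H\"older's inequality and \eqref{CZ}, $|H_k(z)|\le KM$ with $K=K(n,p)$.
Moreover $H_k$ is holomorphic. Indeed, setting $u_k$ and $v_k$ equal to zero on
$\{w_k>N\}$ produces entire functions that obey the same bound on the disc and
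converge there pointwise to $H_k$ as $N\to\infty$. Cauchy's estimate now gives
\[
|H_k(\eps)-H_k(0)|\le KM\eps/\delta .
\]
Writing $v_k=Qv_k+Pv_k$ and using the symmetry of $Q$, we obtain
\begin{align*}
\int_\Omega w_k^{-\eps}u_k\cdot v_k\dx
={}&H_k(\eps)-H_k(0)\\
&+\int_\Omega Qu_k\cdot w_k^{-\eps}v_k\dx
+\int_\Omega w_k^{-\eps}u_k\cdot Pv_k\dx .
\end{align*}
Since $|w_k^{-\eps}v_k|\le w_k^{1/q-\eps}$, this sequence is bounded in $L^s$
for some $s>q$, while $Qu_k\to0$ in $L^{s'}(\Omega)$ by the Lemma. So the first
integral in the last line tends to zero. The second does too, by the same
argument with $p$ and $q$ exchanged. Therefore
\begin{equation}\label{damped}
\limsup_{k\to\infty}\Big|\int_\Omega w_k^{-\eps}u_k\cdot v_k\dx\Big|
\le KM\eps/\delta .
\end{equation}

\smallskip\noindent
\emph{Step 3: Removal of the damping.}
Since $|u_k\cdot v_k|\le w_k$, we have for every $t>1$
\[
\int_\Omega(1-w_k^{-\eps})\,|u_k\cdot v_k|\dx
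\le(1-t^{-\eps})M+\int_{\{w_k>t\}}|u_k\cdot v_k|\dx .
\]
Adding this to \eqref{damped} and letting $\eps\to0$ yields
\[
\limsup_{k\to\infty}\Big|\int_\Omega u_k\cdot v_k\dx\Big|
\le\sup_k\int_{\{w_k>t\}}|u_k\cdot v_k|\dx .
\]
As $|\{w_k>t\}|\le M/t$, the right-hand side tends to zero as $t\to\infty$, by
\eqref{equi}.
\end{proof}

\end{document}
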